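\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{{\cal C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\e}{\mathbf{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf Rigidity of linearly degenerate integrable systems under dispersive deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $(2+1)$ dimensional integrable system associated with the gauge group Diff$(S^1)$, and the four other linearly degenerate integrable wave equations, are rigid: a local scalar dispersive deformation which retains one higher symmetry is removed by a Miura transformation. For the Diff$(S^1)$ system we also classify the deformations which are integrable to a finite order. Non--trivial ones exist to arbitrarily high order, and all of them are obstructed.
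\end{abstract}

\section{Introduction}

Many dispersionless integrable PDEs are long wave limits of soliton equations, and the discarded terms can often be restored by quantising a Poisson bracket in the Lax pair \cite{Ku}. This method does not apply to the hyperCR (or Mikhalev--Pavlov) equation
\begin{equation}\label{hcr}
H_{xt}-H_{yy}+H_yH_{xx}-H_xH_{xy}=0,
\end{equation}
whose Lax pair is built on the Lie algebra of vector fields on a circle. That algebra is formally rigid \cite{Fi,Sch}. A deformed equation need not come from a deformed algebra, however, so the following question remains:
\begin{itemize}
\item Is (\ref{hcr}) the dispersionless limit of an integrable PDE which is not simply (\ref{hcr}) written in other variables?
\end{itemize}
Three lines of work bear on it.
\begin{itemize}
\item Dunajski, Grant and Strachan \cite{DGS} combined the deformed Lie algebra homomorphisms of Ovsienko and Roger \cite{OR} with a star product. They obtained a formally integrable dispersive analogue of (\ref{hcr}), at the price of an unknown which depends on an additional variable.

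\item Ferapontov and Moro \cite{FM} proposed that dispersive terms should be fixed by the inheritance of hydrodynamic reductions. For (\ref{hcr}) they examined the low orders of a quadratic ansatz with constant coefficients, and no deformation passed this test. The later classifications \cite{FMN,NF} exclude totally linearly degenerate systems such as (\ref{hcr}), on the grounds that the test is not valid for them and a different approach is needed. Higher order reductions of the undeformed equation were studied in \cite{FNR}.

\item Zakharov and Schulman \cite{ZS} showed that additional integrals force scattering amplitudes to vanish on resonant manifolds. The symbolic approach to symmetries \cite{SW,MN} gives related divisibility conditions. In four--dimensional self--dual field theories the vanishing of the four--point amplitude is tied to a Jacobi identity \cite{MO,Se}.
\end{itemize}

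In this paper we use the ideas in the last item to answer the question in the negative. We allow all local scalar deformations, with derivatives in all three directions and with coefficients depending on $\nabla H$. If such a deformation retains a single higher symmetry, then it is trivial to all orders (Theorem \ref{T1}). This holds for all five linearly degenerate integrable wave equations in the list of \cite{FMoss}. In particular, the construction of \cite{DGS} cannot be replaced by a non--trivial local equation for one function of $(x,y,t)$.

This rigidity cannot be seen at any fixed order in the deformation parameter $\ep$. We classify the deformations of (\ref{hcr}) which are integrable modulo $\ep^N$, for every $N$ (Theorem \ref{T2}). There are four independent non--trivial infinitesimal deformations at each order $\ep^j$, $j\ge2$, and one of them extends up to order $\ep^{5j-1}$.

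The results concern scalar equations in three dimensions. We make no claim about deformations with extra fields, or about the $(3+1)$ dimensional system of \cite{DGS}.

\section{Multi--wave solutions in $2+1$ dimensions}

We work over $\C$. Consider a quasilinear equation
\begin{equation}\label{E0}
E_0:=g^{ab}(\nabla H)H_{ab}=0
\end{equation}
near a point where $\det g\neq0$. After subtracting a linear function from $H$ and making a linear change of coordinates, we may assume that this point is $\nabla H=0$ and that the linear part of $E_0$ is $\Box H=H_{xt}-H_{yy}$.

A \emph{differential polynomial} will mean a polynomial in the derivatives of $H$ of order at least two, whose coefficients are formal power series in $\nabla H$. A derivative of $H$ of order $r$ has weight $r-1$. A \emph{dispersive deformation} is a formal series
\[
E=E_0+\ep F_1+\ep^2F_2+\dots,
\]
where $F_j$ is a differential polynomial of weight $j+1$. Two deformations are \emph{equivalent} if
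\begin{equation}\label{miura}
\tilde E={\cal D}\,E[\Phi],\qquad \Phi=H+\sum_{j\ge1}\ep^jG_j,\qquad {\cal D}=1+\sum_{j\ge1}\ep^j{\cal D}_j .
\end{equation}
Here $\Phi$ is a Miura transformation \cite{DZ}, with $G_j$ a differential polynomial of weight $j-1$, and ${\cal D}_j$ is a differential operator of weight $j$ whose coefficients are differential polynomials. A deformation is \emph{trivial} if it is equivalent to $E_0$.

Let $p=(k,l,\omega)$ be dual to $\mathbf x=(x,y,t)$, and let $E^{(n)}$ be the part of $E$ of degree $n$ in $H$. Its \emph{symbol} $V_n(p_1,\dots,p_n)$ is the coefficient of $\prod\eta_ie^{p_i\cdot\mathbf x}$ in $E^{(n)}[\sum\eta_ie^{p_i\cdot\mathbf x}]$. The symbol is symmetric and vanishes when any $p_i=0$. Its $\ep^j$ coefficient is a homogeneous polynomial of degree $n+j+1$. We write
\[
V_1=D=Q+\ep D_1+\ep^2D_2+\dots,\qquad Q=k\omega-l^2,
\]
and parametrise the null cone $\CC=\{Q=0\}$ by $p=k\e(\la)$, where $\e=(1,\la,\la^2)$. Put $p_J=\sum_{i\in J}p_i$, so that for example $k_{12}=k_1+k_2$, but put $\la_{ij}=\la_i-\la_j$. For null vectors
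\[
Q(p_J)=\Delta_J:=\sum_{i<j,\ i,j\in J}k_ik_j\la_{ij}^2 .
\]
When $J=\{1,\dots,n\}$ we replace the subscript $J$ by $n$. Two elementary facts will be used throughout.
\begin{enumerate}
\item The polynomial $\Delta_n$ is irreducible for $n\ge3$. Indeed, it is a quadratic form in the $k_i$ with coprime coefficients. Its rank is at least three, because the leading $3\times3$ minor of $(\la_{ij}^2)$ is $2\la_{12}^2\la_{13}^2\la_{23}^2$.

\item Give $\la_i$ degree $1$, $k_i$ degree $-2$, and all other variables degree $0$. Let $w_i(f)$ be the resulting top degree of a polynomial $f$. It is additive on products, and so extends to rational functions. A polynomial in $(k,\la)$ is the restriction to $\CC^n$ of a polynomial in $p_1,\dots,p_n$ if and only if $w_i(f)\le0$ for all $i$. Moreover $w_i(\Delta_J)=0$ for $|J|\ge2$.
\end{enumerate}

Now let $p_i=(k_i,k_i\la_i,k_i\la_i^2+O(\ep))$ solve $D(p_i)=0$. At each order in $\ep$ these vectors are polynomial in $(k_i,\la_i)$. Take commuting constants $\eta_i$ with $\eta_i^2=0$. The equation $E=0$ has a unique \emph{multi--wave solution}
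\[
H=\sum_{J\ne\emptyset}W_J\prod_{i\in J}\eta_ie^{p_i\cdot\mathbf x},\qquad W_{\{i\}}=1 .
\]
Its coefficients are determined by
\begin{equation}\label{rec}
D(p_J)W_J=-\sum V_r(p_{J_1},\dots,p_{J_r})W_{J_1}\cdots W_{J_r},
\end{equation}
where the sum is over partitions of $J$ into $r\ge2$ blocks. Thus $W_J$ is a series in $\ep$ whose coefficients are rational, with products of the $\Delta_I$, $I\subseteq J$, as denominators.

We call $E$ \emph{integrable} if, for every $n\ge3$, no coefficient of $W_n$ has a pole along $\Delta_n=0$. In that case only the $k_i$ and $\la_{ij}$ occur in denominators. This is the formal version of the absence of scattering in \cite{ZS}.

Integrability is preserved by (\ref{miura}), even if $\Phi$ and $\cal D$ contain $H$ undifferentiated. The operator $\cal D$ does not affect the multi--wave solution, while $\Phi$ multiplies $W_n$ by an invertible series and adds a polynomial in the lower $W_J$.

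Our definition is weaker than the usual one based on symmetries. A \emph{symmetry} is a formal series ${\cal S}[H]$ in $H$ and $\ep$ which solves the linearised equation whenever $H$ solves $E=0$, as an identity of symbols. As usual the $t$--derivatives are eliminated and non--local terms are admitted \cite{MY}. More precisely, we allow the symbols of $\cal S$ to be rational in the $(k_i,l_i)$, with denominators that are products of polynomials in partial sums $(k_I,l_I)$. The symmetry is \emph{higher} if its linear symbol at $\ep=0$ is $k\phi(\la)$, where $\phi$ is any rational function other than a polynomial of degree at most two. The excluded $\phi$ correspond to translations.

\begin{lemma}\label{L1}
A deformation with one higher symmetry is integrable.
\end{lemma}
\noindent{\bf Proof.} Let $\sigma(k,l)$ be the linear symbol of $\cal S$, let $\sigma_i=\sigma(k_i,l_i)$, and let $H$ be the multi--wave solution. Then
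\[
Z={\cal S}[H]-\sum\sigma_i\eta_i\,\p H/\p\eta_i
\]
solves the linearised equation and has no terms linear in $\eta$. A lowest coefficient $Z_J$ would satisfy $D(p_J)Z_J=0$, so $Z=0$. Hence, for $J=\{1,\dots,n\}$, the product
\[
\Big(\sum\sigma_i-\sigma(k_J,l_J)\Big)W_n
\]
is a polynomial in the lower $W_I$ and the symbols of $\cal S$. For $n\ge3$ none of these has a pole along $\Delta_n=0$. For the symbols this is because $(k_I,l_I)$ takes generic values on the subset $\la_1=\dots=\la_n$ of that hypersurface.

It remains to show that the bracket at $\ep=0$ does not vanish identically on $\Delta_n=0$. Take generic $\la_0,\dots,\la_3$. Put $k_i=\prod_{j\neq i}\la_{ij}^{-1}$ for $0\le i,j\le3$, and $k_i=0$ for $i>3$. Then $p_J=-k_0\e(\la_0)$ is null, and the bracket equals $\sum_{i=0}^3k_i\phi(\la_i)$. This is the third divided difference of $\phi$, which is non--zero. \hfill$\Box$

\section{Linearly degenerate integrable systems}

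Write the quadratic symbol of (\ref{E0}) as $\Gamma(p_1,p_2)+\Gamma(p_2,p_1)$, where
\[
\Gamma(p',p)=\frac{\p g^{ab}}{\p H_c}(0)\,p'_cp_ap_b .
\]
We shall assume that
\begin{equation}\label{hyp}
\Gamma(\e,\e)\equiv0,\qquad q(\la):=\Gamma(\p_\la\e,\e)\not\equiv0 .
\end{equation}
The first condition is the null condition, and is satisfied by every linearly degenerate equation \cite{FMoss}. Together the two conditions do not depend on the linear coordinates, or on the parametrisation of the cone. They imply that on $\CC^2$ the quadratic symbol of $E_0$ is
\begin{equation}\label{V20}
k_1k_2\la_{12}\,q(\la_2)(k_2-k_1)+O(\la_{12}^2).
\end{equation}
The factor $k_2-k_1$ is the symbol of the Wronskian $\langle f,g\rangle=fg_x-f_xg$.

\subsection{The Diff$(S^1)$ system and its hierarchy}

For (\ref{hcr}) we have $\Gamma(p',p)=k(l'k-k'l)$, so (\ref{hyp}) holds with $q=1$. The equation is the case $(r,s)=(1,0)$ of the universal hierarchy \cite{MS,Pa,D04}
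\begin{equation}\label{hier}
H_{r+1,s}-H_{r,s+1}+\langle H_r,H_s\rangle=0,\qquad r,s\ge0 .
\end{equation}
Here the subscript $r$ denotes $\p_r=\p/\p t_r$, and $(t_0,t_1,t_2)=(x,y,t)$. The $t_3$ flow is a higher symmetry with $\phi=\la^3$.

The multi--wave solution of the whole hierarchy is given by a formula familiar from self--dual Yang--Mills theory \cite{Ba}. Put $T_i=-\eta_i\exp(k_i\sum_r\la_i^rt_r)\,\p_x$, and consider the differential operator
\begin{equation}\label{PT}
X=\sum_{m\ge1}\ \sum_{i_1,\dots,i_m\ {\rm distinct}}\frac{T_{i_1}\cdots T_{i_m}}{\la_{i_1i_2}\cdots\la_{i_{m-1}i_m}} .
\end{equation}
Acting on coefficients, $\p_{r+1}\p_s-\p_r\p_{s+1}$ multiplies the word $T_1\cdots T_m$ by $\sum_{i<j}k_ik_j\la_{ij}(\la_i^r\la_j^s-\la_i^s\la_j^r)$. Writing $\la_{ij}=\la_{i,i+1}+\dots+\la_{j-1,j}$, we find that
\[
X_{r+1,s}-X_{r,s+1}=[X_r,X_s].
\]
For $(r,s)=(1,0)$ this determines $X$ recursively through commutators, so $X$ is a vector field $-H\p_x$. The function $H$ solves (\ref{hier}), and only the $\la_{ij}$ occur in its denominators.

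\subsection{The other four equations}

The remaining non--linearisable normal forms of linearly degenerate integrable equations (\ref{E0}) are \cite[Theorem 4]{FMoss}
\begin{equation}\label{four}
\begin{gathered}
H_{yt}+\langle H_y,H_x\rangle=0,\qquad H_{yy}+\langle H_y,H_t\rangle=0,\qquad H_{yt}+\langle H_y,H_t\rangle=0,\\
c_1H_xH_{yt}+c_2H_yH_{xt}+c_3H_tH_{xy}=0,\qquad c_1+c_2+c_3=0,\quad c_1c_2c_3\ne0 .
\end{gathered}
\end{equation}
Each satisfies (\ref{hyp}) at every point where $\det g\neq0$. To see this, keep the original coordinates and let a prime denote the derivative along the characteristic conic. In all cases $\Gamma(p,p)=0$.

For the first three equations $\Gamma(p',p)$ is $k(l'k-k'l)$ or $k(l'\omega-\omega'l)$. This is non--zero because a smooth conic does not lie in a line. For the last equation
\[
\Gamma(p',p)=kl\omega\,(c_1k'/k+c_2l'/l+c_3\omega'/\omega).
\]
At the point $(1,0,0)$ of the conic both $l$ and $\omega$ have simple zeros, so the bracket has residue $c_2+c_3\ne0$.

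\section{Dispersive deformations}

\begin{theorem}\label{T1}
Let $E_0$ satisfy (\ref{hyp}); for instance, let it be any of the equations (\ref{hcr}), (\ref{four}). Then every integrable dispersive deformation $E$ of $E_0$ is trivial. In particular this holds if $E$ has one higher symmetry. If the coefficients of $E_0$ and of each $F_j$ are analytic at $\nabla H=0$, then so are those of each $G_j$ and ${\cal D}_j$ in a suitable trivialising transformation.
\end{theorem}

Neither half of (\ref{hyp}) can be omitted. The potential KP equation and the linear equation $\Box H+\ep^2H_{xxxx}=0$ are integrable, and they are non--trivial because $D$ is not divisible by $Q$.

The proof has three parts. The three--wave condition reduces the quadratic terms of $E$ to a Lie bracket depending on $\la$. We then show that this bracket can be transformed into the Wronskian. Finally, the bracket determines the equation.

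\subsection{The three--wave condition}\label{S41}

Multiplying $E$ by a constant coefficient operator $\cal D$, we arrange that each $D_j$ is either zero or not divisible by $Q$. On $\CC^2$ write
\[
V_2=k_1k_2\big(a(k_1,k_2)+\la_{12}\,b(k_1,k_2)+O(\la_{12}^2)\big),\qquad a=\sum\ep^ja_j,\quad b=\sum\ep^jb_j .
\]
The polynomials $a_j,b_j$ also depend on $\la=\la_2$, and are homogeneous of degree $j+1$ in $(k_1,k_2)$. The function $a$ is symmetric, and $b$ is skew if $a=0$. By (\ref{V20}), $a_0=0$ and $b_0=q(k_2-k_1)$.

\begin{lemma}\label{L2}
If $E$ is integrable then $D=Q$, $a=0$, and
\begin{equation}\label{jac}
\sum_{\rm cyclic}b(k_1,k_2)\,b(k_{12},k_3)=0 .
\end{equation}
\end{lemma}
\noindent{\bf Proof.} Equation (\ref{rec}) gives $W_{12}=-V_2(p_1,p_2)/D(p_{12})$ and
\begin{equation}\label{three}
D(p_{123})W_3=-T,\qquad T=V_3+\sum_{\rm cyclic}V_2(p_{12},p_3)W_{12}.
\end{equation}
Fix $\la_3=\la$ and expand in $\xi=\la_{13}$ and $\zeta=\la_{23}$. Let $O(r)$ denote terms of homogeneity at least $r$ in $(\xi,\zeta)$. The hypersurface $\Delta_3=0$ is a cone in these variables, so an identity on it holds for each homogeneity separately. A superscript $[j]$ will denote the coefficient of $\ep^j$.

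Suppose that $j\ge1$ is the first order at which $D_j\ne0$ or $a_j\ne0$. For null $p_1,p_2$, the sum $p_{12}$ differs by $O(2)$ from $k_{12}\e\big((k_1\la_1+k_2\la_2)/k_{12}\big)$. At all orders below $\ep^j$ we therefore have
\begin{equation}\label{lead}
V_2(p_{12},p_3)=r_3\,b(k_{12},k_3)+O(2),\qquad W_{12}=-\frac{b(k_1,k_2)}{\la_{12}}+O(0),
\end{equation}
where $r_3=k_3(k_1\la_{13}+k_2\la_{23})$, and cyclically. It follows that $T^{[j]}$ receives only $O(0)$ from $V_3$ and from products of two terms of orders strictly between $0$ and $j$.

In the first two steps below we put $(k_1,k_2,k_3)=(1,1,s)$. Then $b_0(k_1,k_2)=0$ and
\begin{gather*}
r_1=\zeta-(1+s)\xi,\qquad r_2=\xi-(1+s)\zeta,\qquad r_3=s(\xi+\zeta),\\
\Delta_3=(1+s)(\xi^2+\zeta^2)-2\xi\zeta,\\
b_0(k_2,k_3)\,b_0(k_{23},k_1)=-b_0(k_3,k_1)\,b_0(k_{13},k_2)=\kappa:=q^2s(1-s).
\end{gather*}
On $\Delta_3=0$ we have
\begin{equation}\label{ids}
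\frac{r_1}{\zeta^3}+\frac{r_2}{\xi^3}=\frac{2s(s+2)}{(s+1)\xi\zeta},\qquad
\frac{r_1}{\zeta^2}+\frac{r_2}{\xi^2}=\frac{s(\xi+\zeta)}{\xi\zeta},\qquad
\la_{12}^2=-\frac{2s\,\xi\zeta}{s+1}.
\end{equation}

\begin{enumerate}
\item \emph{The dispersion relation is not deformed.} Write $D_j=k^{j+2}\delta(\la)$ on $\CC$. Then $\omega_i=k_i\la_i^2-\ep^jk_i^{j+1}\delta(\la_i)+\dots$, so
\[
D(p_I)=\Delta_I+\ep^j\big(d_I+O(1)\big)+\dots,\qquad d_I=\delta(\la)\,k_I\Big(k_I^{j+1}-\sum_{i\in I}k_i^{j+1}\Big).
\]
By (\ref{lead}),
\[
T^{[0]}=v-\kappa\Big(\frac{r_1}{\zeta}+\frac{r_2}{\xi}\Big)+O(1)=v+\frac{\kappa\Delta_3}{\xi\zeta}+O(1),
\]
where $v$ is the value of $V_3^{[0]}$ at $\xi=\zeta=0$. Integrability forces $v=0$, and so $W_3^{[0]}=-\kappa/(\xi\zeta)+O(-1)$.

The most singular part of $T^{[j]}$ comes from
\[
W_{23}^{[j]}=\frac{b_0(k_2,k_3)\,d_{23}}{k_2k_3\la_{23}^3}+O(-2)
\]
and its cyclic permutations. Since $d_{13}=d_{23}$, it is
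\[
T^{[j]}=\frac{\kappa d_{23}}{s}\Big(\frac{r_1}{\zeta^3}+\frac{r_2}{\xi^3}\Big)+O(-1).
\]
On $\Delta_3=0$, equation (\ref{three}) gives $T^{[j]}+d_{123}W_3^{[0]}=O(-1)$. By (\ref{ids}) this means that $(s+1)d_{123}=2(s+2)d_{23}$, that is,
\[
\delta(\la)\big((s+2)^{j+1}-2(s+1)^{j+1}+s^{j+1}\big)=0 .
\]
As $j\ge1$ we obtain $\delta=0$, and hence $D_j=0$.

\item \emph{The null condition is not deformed.} Now $T^{[j]}$ must vanish on $\Delta_3=0$. Its leading part is
\[
-\sum_{\rm cyclic}\Big(\frac{k_{12}k_3\,a_j(k_{12},k_3)\,b_0(k_1,k_2)}{\la_{12}}+\frac{r_3\,b_0(k_{12},k_3)\,a_j(k_1,k_2)}{\la_{12}^2}\Big).
\]
Put $h(s)=a_j(1,s)$. By (\ref{ids}), this expression is $q(\xi+\zeta)/(\xi\zeta)$ times
\[
(1-s^2)h(s+1)+s^2h(s)-\tfrac12(1+s)(2-s)h(1),
\]
which must therefore be zero. If $h$ had degree $d\ge2$ in $s$, this polynomial would have degree $d+1$. So $\deg h\le1$, and putting $s=-1$ gives $h(-1)=0$. Thus $a_j$ is a multiple of $k_1^j(k_1+k_2)$. Since $a_j$ is symmetric and $j\geq 1$, it vanishes. This contradicts the choice of $j$, so $D=Q$ and $a=0$.

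\item \emph{The Jacobi identity.} Formulae (\ref{lead}) now hold to all orders. Let the $k_i$ be generic again. The identities
\[
r_3\la_{23}-r_1\la_{12}=\Delta_3,\qquad r_3^2+k_1k_2k_3k_{123}\la_{12}^2=k_{12}k_3\Delta_3
\]
and their cyclic permutations show that on $\Delta_3=0$
\[
\frac{r_3}{\la_{12}}=\frac{r_1}{\la_{23}}=\frac{r_2}{\la_{31}}=\theta,\qquad\theta^2=-k_1k_2k_3k_{123}.
\]
The leading part of the condition $T=0$ says that $\theta$ times the left hand side of (\ref{jac}) equals $V_3|_{\xi=\zeta=0}$. Since $\theta$ is not a rational function of $(k,\la)$, equation (\ref{jac}) follows. \hfill$\Box$
\end{enumerate}

\subsection{Deforming the Wronskian}\label{S42}

Since $b$ is skew, we can write
\[
b=q(\la)(k_2-k_1)P(k_1,k_2),\qquad P=1+\sum_{j\ge1}\ep^jP_j .
\]
Here $P_j$ is a symmetric form of degree $j$ in $(k_1,k_2)$, whose coefficients are rational in $\la$. Moreover
\begin{equation}\label{bound}
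qP_j\ \mbox{ is a polynomial in $\la$ of degree at most }2j+4 .
\end{equation}
To see this, note that $V_2^{[j]}$ has total degree at most $2j+6$ in $(\la_1,\la_2)$, and that its part of degree $2j+6$ is a function of $k_1\la_1^2$ and $k_2\la_2^2$. That part vanishes at $\la_1=\la_2$, so it is zero. Dividing by $\la_{12}$ gives (\ref{bound}).

We first solve (\ref{jac}) over the field $\C(\la)$. This step is a translation invariant version of the rigidity of the Witt algebra. The claim is that
\begin{equation}\label{cob}
P=\exp\big(L(k_1+k_2)-L(k_1)-L(k_2)\big),\qquad L(k)=\sum_{j\ge2}\ep^j\ell_j(\la)k^j,
\end{equation}
for unique $\ell_j\in\C(\la)$. Multiplying $b$ by a factor of this form preserves (\ref{jac}), so by induction we may assume that $P=1+\ep^jP_j+\dots$. Then
\begin{equation}\label{lin}
\sum_{\rm cyclic}(k_2-k_1)(k_3-k_{12})\big(P_j(k_1,k_2)+P_j(k_{12},k_3)\big)=0 .
\end{equation}
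At $k_3=0$ this says that $kP_j(k,0)$ is additive in $k$, and so it is zero. Hence $k_1k_2$ divides $P_j$, and in particular $P_1=0$. For $j\ge2$, subtract a multiple of $k_{12}^j-k_1^j-k_2^j$ so that $P_j$ becomes divisible by $k_1^2k_2^2$. With $\beta=(k_2-k_1)P_j$, the derivative of (\ref{lin}) with respect to $k_3$ at $k_3=0$ is
\[
(k_1\p_{k_1}+k_2\p_{k_2}-1)\beta=j\beta .
\]
Thus $\beta=0$, which proves (\ref{cob}).

The series $L$ comes from a differential operator only if each $\ell_j$ is a polynomial of degree at most $2j$. At any finite order (\ref{bound}) is too weak to ensure this, and we must use all orders at once.

\begin{lemma}\label{L3}
If (\ref{bound}) and (\ref{cob}) hold to all orders, then each $\ell_j$ is a polynomial of degree at most $2j$.
\end{lemma}
\noindent{\bf Proof.} Formula (\ref{cob}) implies
\begin{equation}\label{mult}
P(-k_1,k_1)=P(k_1,k_2)\,P(-k_1,k_1+k_2).
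\end{equation}
Fix $\la_0\in\C$. By (\ref{bound}), the orders of the poles of the $P_j$ at $\la_0$ are bounded independently of $j$. Suppose that the largest is $m>0$. Then $P=(\la-\la_0)^{-m}(P^*+O(\la-\la_0))$, where $P^*$ is a non--zero element of the integral domain $\C[k_1,k_2][[\ep]]$. The right hand side of (\ref{mult}) has a pole of order exactly $2m$, while the left hand side has one of order at most $m$. This is impossible, so the $P_j$ have no finite poles.

At $\la=\infty$ use the variables $\tilde k_i=k_i\la^2$. By (\ref{bound}) the coefficients of the $P_j$ in these variables have poles of order at most four, so the same argument applies. Thus $P_j$ is a polynomial in $\la$ of degree at most $2j$. The same is then true of the coefficients of $\log P$. \hfill$\Box$

\medskip
Consequently $L$ is the restriction to $\CC$ of a series $L(p)$ whose $\ep^j$ coefficient is a homogeneous polynomial of degree $j$. Put $B=\exp L(\p)$. The equivalence $E\mapsto B^{-1}E[BH]$ preserves $D=Q$, and multiplies $V_2$ by $B(p_1)B(p_2)/B(p_{12})$. It therefore reduces $b$ to $b_0$.

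\subsection{Construction of the Miura transformation}

\begin{lemma}\label{L4}
Let $E$ and $\tilde E$ be integrable deformations of $E_0$ with $D=\tilde D=Q$, $a=\tilde a=0$ and $b=\tilde b$. Then they are equivalent.
\end{lemma}
\noindent{\bf Proof.} Suppose that $E$ and $\tilde E$ agree in degrees below $n$, where $n\ge2$. By (\ref{rec}), on $\CC^n$ we have
\[
G:=\frac{V_n-\tilde V_n}{\Delta_n}=\tilde W_n-W_n .
\]
The coefficients of $G$ are polynomials in $(k,\la)$. For $n=2$ this is the hypothesis on $a$ and $b$. For $n\ge3$ it follows from integrability and the irreducibility of $\Delta_n$. Since $w_i(G)\le0$, the function $G$ is the restriction of the symbol of a local expression $G[H]$ of degree $n$. This expression is $O(\ep)$, and has the weights required in (\ref{miura}).

Replace $E$ by $E[H-G[H]]$. This leaves the lower degrees unchanged, and subtracts $Q(p_1+\dots+p_n)G$ from $V_n$. Now $V_n-\tilde V_n$ vanishes on $\CC^n$, so $E^{(n)}-\tilde E^{(n)}={\cal N}\,\Box H$, where $\cal N$ is a differential operator with coefficients of degree $n-1$. After a further replacement of $E$ by $(1-{\cal N})E$, the two equations agree in degree $n$. As the $n$th step changes only terms of degree at least $n$, the composition of all the steps is well defined.

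We must still check that $G[H]$ can be chosen free of undifferentiated $H$; the same is then true of $\cal N$. It is enough that $G$ should vanish when any $k_i=0$. For $n\ge3$ this holds because $k_i$ divides $V_n-\tilde V_n$ but not $\Delta_n$.

For $n=2$ put $\gamma(p)=G(p,0)$, and let $E'$ be the equation obtained after this step. The argument above, applied to $E'$, shows that $W_3'-\tilde W_3$ is a polynomial. The multi--wave solution of $E$ is $H'-G[H']$, where $H'$ is that of $E'$, so
\[
W_{12}=\tilde W_{12}-G(p_1,p_2),\qquad W_3=W_3'-\sum_{\rm cyclic}G(p_{12},p_3)\tilde W_{12}.
\]
On the other hand the symbols of $E$ vanish when one argument is zero. Hence (\ref{three}) gives
\[
W_3=W_{12}(W_{13}+W_{23})\quad\mbox{at }k_3=0,
\]
and similarly for $\tilde E$. Compute the residue of $(W_3-\tilde W_3)|_{k_3=0}$ at $\la_{12}=0$ in both ways. The result is
\[
b(k_1,k_2)\big(\gamma(p_1+p_2)-\gamma(p_1)-\gamma(p_2)\big)=0\qquad\mbox{for }\la_1=\la_2 .
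\]
Since $b_0\neq0$, the function $\gamma$ is additive along the generators of $\CC$. But its $\ep^j$ coefficient is homogeneous of degree $j+1\ge2$, so $\gamma=0$ on $\CC$. \hfill$\Box$

\medskip
If $E$ is integrable then so is its $\ep^0$ part $E_0$. Lemmas \ref{L1}--\ref{L4}, with $\tilde E=E_0$, therefore prove Theorem \ref{T1} apart from the statement on analyticity.

\subsection{Convergence of the coefficients}

Assume now that the coefficients of $E$ are analytic, and write $\equiv$ for equality modulo $E_0$ and its derivatives. Since $g^{yy}\ne0$, each differential polynomial is congruent to a unique \emph{reduced} one, which contains neither $H_{yy}$ nor its derivatives. Reduction preserves analyticity. We have found $\Phi$ with $E[\Phi]\equiv0$, and we may take each $G_j$ reduced. It suffices to show that $G_j$ is analytic, since $\cal D$ is then obtained by carrying out the reduction of $E[\Phi]$.

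Let $f(z)$ be the finite vector of coefficients of $G_j$, where $z=\nabla H$, and let $\ell_{E_0}$ be the linearisation operator of $E_0$. The coefficients of the reduced form of $\ell_{E_0}G_j$ form a vector ${\sf L}f$, where $\sf L$ is a linear differential operator in $z$ with analytic coefficients. By induction on $j$, the $\ep^j$ part of $E[\Phi]\equiv0$ shows that ${\sf L}f$ is analytic.

We claim that the following holds for any $f$ and any $z$ near $0$: if all derivatives of ${\sf L}f$ of order at most $j+1$ vanish at $z$, then so do the second derivatives of $f$.

To prove this, expand about a linear function with gradient $z$, and use the notation of Section 2 for that background. The reduced form of $\ell_{E_0}G_j$ has no terms of degree at most $j+1$. If $j=1$, first discard the affine part of $f$, which is a symmetry of $E_0$. Let $\gamma_n$ be the symbol of the part of $G_j$ of degree $n$. For $j\ge2$, the quadratic terms give
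\[
\Delta_2\gamma_2+\big(\gamma_1(p_1)+\gamma_1(p_2)-\gamma_1(p_{12})\big)V_2^{[0]}=0\quad\mbox{on }\CC^2 .
\]
By (\ref{hyp}) and continuity in $z$, the symbol $V_2^{[0]}$ is not divisible by $\la_{12}^2$. Thus $\gamma_1$ is additive along generators. As it has degree $j\geq2$, it is zero. For every $j$ we then obtain in turn $\Delta_n\gamma_n=0$ on $\CC^n$, and so $\gamma_n=0$, for $2\le n\le j+1$. A monomial of $G_j$ has at most $j-1$ factors of positive weight, so the claim follows.

The claim says that, at each $z$, the second derivatives of $f$ are linear combinations of the $\p^\alpha{\sf L}f$, all regarded as linear forms on a finite--dimensional space of jets. Cramer's rule then gives identities
\[
\chi(z)\,\p_{z_a}\p_{z_b}f=\sum_{|\alpha|\le j+1}N_{ab}^\alpha(z)\,\p^\alpha{\sf L}f,
\]
where $\chi\not\equiv0$ and the $N^\alpha_{ab}$ are analytic. For our formal $f$ the right hand side converges. By the Weierstrass division theorem, a formal series converges if its product with a non--zero convergent series does. Hence $f$ converges, and Theorem \ref{T1} is proved. \hfill$\Box$

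\subsection{Deformations of finite order}

The definitions of Section 2 make sense modulo $\ep^N$. So do all the arguments of Sections 4.1--4.3, with the single exception of Lemma \ref{L3}. The next result shows that this exception is genuine.

\begin{theorem}\label{T2}
Let $E_0$ be the hyperCR equation (\ref{hcr}), and work modulo $\ep^N$. The equivalence classes of integrable deformations correspond bijectively to the sequences of polynomials $\ell_2(\la),\dots,\ell_{N-1}(\la)$, with $\ell_j$ taken modulo polynomials of degree at most $2j$, for which the series (\ref{cob}) satisfies
\begin{equation}\label{cond}
\deg_\la P_j\le2j+4\qquad\mbox{for }j<N .
\end{equation}
\end{theorem}
\noindent{\bf Proof.} Since $q=1$, Sections \ref{S41} and \ref{S42} assign such a sequence to each integrable deformation. An equivalence which preserves $D=Q$ multiplies $b$ by $B(p_1)B(p_2)/B(p_{12})$, where $B$ is the linear symbol of $\Phi$. It therefore changes $\ell_j$ by a polynomial of degree at most $2j$, and all such changes occur. The correspondence is thus well defined, and it is injective by Lemma \ref{L4}.

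To prove that it is surjective, we use a transformation which is local in the times of the hierarchy (\ref{hier}), but need not be local in $(x,y,t)$. Consider differential polynomials in all the $t_r$, and evaluate their symbols at $\p_r=k\la^r$. In degree $n$ these symbols are exactly the symmetric polynomials in the pairs $(k_i,\la_i)$ which are divisible by $k_1\cdots k_n$. The relations between the $k\la^r$ are generated by the quadrics $\p_{r+1}\p_s-\p_r\p_{s+1}$. Hence an expression of degree $n$ with zero symbol is congruent, modulo (\ref{hier}), to one of higher degree.

Define $B=\exp L(\p)$ by replacing $k^j\la^m$ with $\p_0^{j-1}\p_m$, and put $B_*=\prod_iB(p_i)$. We shall construct, degree by degree,
\[
E=\Box H+E^{(2)}+\dots,\qquad\Phi=BH+\Phi^{(2)}+\dots,
\]
so that $E$ involves only $(x,y,t)$ and $E[\Phi]=0$ modulo (\ref{hier}). At order $\ep^0$ we take $E_0$ and $\Phi=H$.

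Suppose that this has been done in degrees below $n$, and let $-B_*U$ be the symbol of the error in degree $n$. Adding $E^{(n)}$ and $\Phi^{(n)}$ changes this symbol by $B_*V_n$ plus $\Delta_n$ times the symbol of $\Phi^{(n)}$. It is therefore enough to find a polynomial $V_n$ such that
\begin{equation}\label{need}
w_i(V_n)\le0\ \mbox{ for all }i,\qquad k_1\cdots k_n\Delta_n\ \mbox{ divides }\ V_n-U .
\end{equation}
We can symmetrise $V_n$ afterwards.

For $n=2$ we have $U=k_1k_2\la_{12}(k_2-k_1)\hat P$, where $\hat P=B(p_1+p_2)/B_*$. The series $\hat P$ equals $P$ at $\la_1=\la_2$, and $\hat P-1$ is divisible by $k_1k_2$. By (\ref{cond}), each monomial $k_1^\alpha k_2^\beta\la^m$ of $(k_2-k_1)P$ has $m\le2\alpha+2\beta+2$. Replace $\la^m$ in it by $\la_1^{m_1}\la_2^{m_2}$, where $m_1+m_2=m$, $m_1\le2\alpha+1$ and $m_2\le2\beta+1$. Multiplying the result by $k_1k_2\la_{12}$ gives a solution of (\ref{need}), with $b=(k_2-k_1)P$.

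For $n\ge3$, apply the part of $\Phi$ already constructed to the solution (\ref{PT}), with $\eta_i$ replaced by $\eta_i/B(p_i)$. The coefficients $W_J$ of the result have only the $\la_{ij}$ in their denominators. For $|J|<n$ they satisfy (\ref{rec}), so $w_i(W_J)\le0$. In degree $n$ we find
\[
-U=\Delta_nW_n+T,\qquad w_i(T)\le0,
\]
where $T$ is the sum in (\ref{rec}) formed from the symbols already chosen. Treat each power of $\ep$ separately, and let $\Pi$ be a product of the $\la_{ij}$ which clears all denominators.

Suppose that $w_1(U)>0$, and let a bar denote the part of top $w_1$--degree. Then $\ov\Pi\;\ov U=-\ov\Delta_n\,\ov{\Pi W_n}$, where
\[
\ov\Delta_n=k_1\la_1^2(k_2+\dots+k_n)+\Delta_{\{2,\dots,n\}} .
\]
This polynomial is coprime to $\ov\Pi$ and to each $k_i$. Hence $\ov U=\ov\Delta_nZ$, where $Z$ is a polynomial divisible by $k_1\cdots k_n$. Replace $U$ by $U-\Delta_nZ$, and $W_n$ by $W_n+Z$. This lowers $w_1(U)$. It does not raise $w_i(U)$ for $i\ne1$, because $w_i(\ov\Delta_n)=w_i(\Delta_n)=0$. Repeating the process for each index in turn yields a solution of (\ref{need}).

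All of these steps respect the weights. The multi--wave solution of $E$ is the image of (\ref{PT}) under $\Phi$, so $E$ is integrable modulo $\ep^N$. \hfill$\Box$

\medskip
We end with three consequences.
\begin{enumerate}
\item The infinitesimal integrable deformations $E_0+\ep^jF$ of (\ref{hcr}), modulo trivial ones, form a space of dimension zero for $j=1$ and of dimension four for each $j\ge2$. A basis corresponds to $\ell_j=\la^{2j+1},\dots,\la^{2j+4}$. By Theorem \ref{T1}, no non--zero class extends to all orders.

\item Take $L=\ep^jk^j\la^{2j+1}$. Then $P_{rj}$ has degree $2rj+r$ in $\la$, so (\ref{cond}) holds for $N=5j$. We obtain a deformation which is non--trivial at order $\ep^j$ and integrable modulo $\ep^{5j}$. To this order, $\Phi$ maps every solution of (\ref{hier}) to one of its solutions.

The deformation can be chosen polynomial in $\nabla H$. Indeed, the construction can be carried out homogeneously for the grading $\deg\p_r=r$, $\deg H=1$, and this bounds the number of factors at each order in $\ep$. For $j=2$ it begins
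\[
H_{xt}-H_{yy}+\langle H_y,H_x\rangle+2\ep^2(H_{xy}H_{ytt}-H_{xx}H_{ttt})+\dots=0,
\]
where the omitted terms are at least cubic in $H$ or are $O(\ep^4)$. This equation passes every multi--wave test up to order $\ep^9$, although it has no integrable completion.

\item The deformation of \cite{DGS} is the equation
\[
\hat H_{xt}-\hat H_{yy}-\{\hat H_x,\hat H_y\}_\ep=0,
\]
where $\hat H$ depends on a fibre coordinate $\nu$ of $T^*S^1$. The bracket is $\ep^{-1}$ times the commutator of the product $F\star G=\sum_m\ep^m\p_\nu^mF\,\p_x^mG/m!$. Substituting $\hat H=\nu H(x+\mu/\nu,y,t)$ and treating $\nu$ as a parameter gives a scalar equation, which is the one considered in \cite[Section 4.3]{FM}. It has $D=Q$, $a=0$ and
\begin{align*}
b&=\frac1\ep\Big[(\nu+\ep k_2)\exp\Big(\frac{-\ep\mu k_1k_2}{\nu(\nu+\ep k_2)}\Big)-(k_1\leftrightarrow k_2)\Big]\\
&=(k_2-k_1)\Big(1-\frac{\ep^2\mu^2}{2\nu^4}k_1^2k_2^2+\dots\Big),
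\end{align*}
where the omitted terms have higher degree in $k$. This is a deformation in our sense if $\mu$ is taken proportional to $\ep$. Since $k_1^2k_2^2$ is not a multiple of $k_{12}^4-k_1^4-k_2^4$, it violates (\ref{cob}). The scalar equation therefore fails the three--wave condition, and has no higher symmetry. The additional variable in \cite{DGS} is essential to the integrability of that construction.
\end{enumerate}

\end{document}
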